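\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem \ref{thm:free}}
\newtheorem*{theoremB}{Theorem \ref{thm:invisible}}
\newtheorem*{theoremC}{Theorem \ref{thm:profinite}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\FlatZ}{\mathcal{F}_{\mathbb{Z}}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sch}{\mathrm{sch}}

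\begin{document}

\title{What the holonomies of flat $\Z$-graded connections detect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holonomy turns a flat $\Z$-graded connection on $X$ into a finite dimensional representation of the homology of the loop space $\Omega X$. We prove that these representations separate all homology classes when $X$ is compact with virtually free fundamental group, with no hypothesis on the higher homotopy groups. In contrast, for every finitely presented group that contains $\Z^2$ or the group of a closed hyperbolic $3$-manifold, we construct a closed manifold with that fundamental group and a non-zero rational homotopy class on which all holonomies vanish. For arbitrary fundamental groups, we show that the dg category of flat $\Z$-graded connections depends only on the profinite homotopy type of $X$.
\end{abstract}

\tableofcontents

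\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

\subsection*{In a few words}

Let $X$ be a compact, connected, pointed manifold. Ordinary flat vector bundles distinguish the elements of $\pi_1(X)$ exactly when this group is residually finite. A flat $\Z$-graded connection also has holonomies along higher dimensional families of loops, so that the whole algebra $H_\bullet(\Omega X)$ acts on the cohomology of its fiber. Do these higher holonomies distinguish the elements of $H_\bullet(\Omega X)$?

We show that they always do if $\pi_1(X)$ is virtually free. They can fail to do so when $\pi_1(X)=\Z^2$, even on a Whitehead product of four $3$-spheres.

\subsection*{In more words}

Chen \cite{Chen} proved that iterated integrals compute the cohomology of $\Omega X$ for simply connected $X$. In the presence of a fundamental group one has to allow coefficients. These are organized by the dg category $\FlatZ(X)$ of flat $\Z$-graded connections, which was described topologically by Block--Smith \cite{BS}, following Igusa \cite{Igusa}, and by Holstein \cite{Holstein}. Arias Abad and Sch\"atz \cite{AS} showed that holonomy identifies $\FlatZ(X)$ with the dg category of finite dimensional representations of the Pontryagin algebra $C_\bullet(\Omega X)$. The same representations underlie the extension of de Rham homotopy theory to arbitrary fundamental groups, the schematization $X\to X^\sch$ of To\"en \cite{Toen}; see also \cite{KPT,Pridham}.

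These results say which representations are holonomies. They leave open how much of the algebra the representations see. Call a class in $H_\bullet(\Omega X)$ \emph{visible} if it acts non-trivially in one of them. The comparison of $\pi_n(X)\otimes\C$ with $\pi_n(X^\sch)$ in \cite{Pridham} assumes that the higher homotopy groups have finite rank. This is a strong restriction: $\pi_3(S^1\vee S^2)$ is not even finitely generated as a module over the fundamental group. Our main result needs no assumption of this kind.

\begin{theoremA}
Let $X$ be a connected finite complex with virtually free fundamental group. For every finite dimensional subspace $S\subset H_\bullet(\Omega X)$ there are a local system $M$ of finite rank and a vector $v\in H_0(M)$ such that $s\mapsto s\cdot v$ is injective on $S$. In particular, every non-zero class is visible.
\end{theoremA}

For a manifold, this says that the matrix coefficients of holonomy forms are dense in $H^\bullet(\Omega X)$. It also implies that $\pi_n(X)\otimes\C$ embeds in $\pi_n(X^\sch)$ for all $n\ge2$.

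One might expect the same for abelian fundamental groups, since every finitely generated $\C[\Z^d]$-module is separated by its finite dimensional quotients. This is false.

\begin{theoremB}
Let $G$ be a finitely presented group that contains $\Z^2$ or the fundamental group of a closed hyperbolic $3$-manifold. There are a finite $6$-complex $X$ with $\pi_1(X)=G$ and a class $\tau\in\pi_9(X)$ of infinite order which is not visible. The same is true with $X$ a closed manifold of any dimension $\ge 12$.
\end{theoremB}

The situation is summarized in the following table.

\begin{center}
\begin{tabular}{|c|c|}
\hline
{\bf fundamental group} & {\bf are non-zero classes always visible?}\\ \hline
finite & yes (classical)\\
virtually free & yes\\
contains $\Z^2$ & no\\
closed hyperbolic $3$-manifold & no\\
closed hyperbolic surface & not decided here\\ \hline
\end{tabular}
\end{center}

Among groups of closed $3$-manifolds, polycyclic groups and right-angled Artin groups, the answer is therefore positive precisely for the virtually free ones (Corollary \ref{cor:iff}). We do not obtain a characterization among all finitely presented groups.

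Our last result bounds the information contained in $\FlatZ(X)$ for any fundamental group.

\begin{theoremC}
Let $X$ and $Y$ be connected finite complexes. An equivalence of profinite completions $\widehat X\simeq\widehat Y$ gives rise to a $\C$-linear symmetric monoidal equivalence $\Loc(X;\C)\simeq\Loc(Y;\C)$ that is compatible with the fiber functors. If $X$ and $Y$ are compact manifolds, then $\FlatZ(X)$ and $\FlatZ(Y)$ are quasi-equivalent.
\end{theoremC}

No map between $X$ and $Y$ is required. The model for this statement is Grothendieck's theorem \cite{Grothendieck}, by which a homomorphism of finitely generated groups that induces an isomorphism of profinite completions also identifies their representations. See \cite{JL,LRPC} for recent work on the case of groups.

The proofs adapt several known ideas. Theorem \ref{thm:free} combines splittings in the style of Waldhausen \cite{Waldhausen}, a higher dimensional form of Stallings' folding \cite{Stallings}, and M.~Hall's method of completing partial permutations \cite{Hall}. A linear form of Hall's theorem for free group algebras is due to Rosenmann--Rosset \cite{RR}. Proposition \ref{prop:structure} is a relative of Lemaire's results on the loop homology of pushouts \cite{Lemaire}. In Theorem \ref{thm:invisible}, finitely many relations force infinitely many commutators to vanish, as in Baumslag's metabelian group \cite{Baumslag}. Theorem \ref{thm:profinite} uses ultraproducts, which appear as \'etale coefficients in \cite{Tomasic} and for $\infty$-categories in \cite{BSS}.

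\subsection*{Organization of the paper}

In \S\ref{s:prelim} we recall local systems and describe the modules that we can realize by them. Theorem \ref{thm:free} is proved in \S\ref{s:free}, Theorem \ref{thm:invisible} in \S\ref{s:invisible} and Theorem \ref{thm:profinite} in \S\ref{s:profinite}. Appendix \ref{appendix} constructs the splitting with which \S\ref{s:free} begins.

\subsubsection*{Conventions}
\begin{itemize}
\item Coefficients are complex unless another field is indicated. Gradings are homological. Modules are graded left modules, and their morphisms have degree zero.
\item For a connected graded algebra $B$ we write $B^+$ for the part of positive degree.
\item For $k\ge2$ we identify $\pi_k(X)\otimes\C$ with its Hurewicz image in $H_{k-1}(\Omega X)$. Whitehead products then become graded commutators, up to sign, and $\pi_1(X)$ acts by conjugation.
\item A complex has finite type if it has finitely many cells in each dimension.
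\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Local systems and holonomy}

A \emph{local system} on a space $X$ over a field $k$ is a functor from the $\infty$-groupoid of $X$ to the derived $\infty$-category of $k$. If $X$ is connected and pointed, this is the same as a dg module $M$ over $C_\bullet(\Omega X;k)$, up to quasi-isomorphism. We write $H(M)$ for the homology of the fiber, which is a module over $H_\bullet(\Omega X;k)$. We say that $M$ has \emph{finite rank} if $H(M)$ has finite total dimension. The local systems of finite rank form the symmetric monoidal stable $\infty$-category
\[\Loc(X;k)=\mathrm{Fun}(X,\Perf(k)).\]
We use the same formula when $k$ is a commutative ring.

\begin{definition}
A class in $H_\bullet(\Omega X)$ is visible if it acts non-trivially on $H(M)$ for some $M\in\Loc(X;\C)$.
\end{definition}

Let $X$ be a manifold. A flat $\Z$-graded connection on a graded vector bundle $E$ of finite rank is a differential on $\Omega(X,E)$ that satisfies the Leibniz rule. Its holonomy $\hol_*(E)$ is a differential form on the space of smooth based loops with values in $\End(E|_*)$, given locally by a series of iterated integrals.

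\begin{theorem}[Arias Abad--Sch\"atz \cite{AS}]\label{thm:AS}
Let $X$ be a connected manifold. Integration of $\hol_*(E)$ over chains makes $E|_*$ a dg module over $C_\bullet(\Omega X)$. This extends to an $\mathsf A_\infty$ quasi-equivalence from $\FlatZ(X)$ to the dg category of finite dimensional $\mathsf A_\infty$-modules over $C_\bullet(\Omega X)$.
\end{theorem}

The target is a dg model of $\Loc(X;\C)$. Thus a class is visible if and only if the integral of some $\hol_*(E)$ over it is non-zero on the cohomology of $E|_*$.

\begin{remark}\label{rem:cells}
A local system with fiber $V$ is a pointed map to $B\Aut(V)$. For $m\ge2$, the group $\pi_m(B\Aut(V))$ consists of the endomorphisms of $H(V)$ of degree $m-1$, and the map from $\pi_m(X)$ to this group is the action described above. Hence a local system extends over a cell of dimension $\ge3$ if and only if the attaching class acts by zero on the homology of the fiber. This holds over any field and in any rank.
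\end{remark}

\begin{remark}\label{rem:sch}
We will use the following facts from \cite[\S3.2--3.3]{Toen}. A pointed connected stack over $\C$ is a schematic homotopy type if and only if its $\pi_1$ is an affine group scheme and its higher homotopy sheaves are unipotent affine group schemes. The map $X\to X^\sch$ is universal among maps to such stacks. For $n\ge2$, the group $\pi_n(X^\sch)$ is thus an inverse limit of finite dimensional representations of $\pi_1(X^\sch)$.
\end{remark}

\subsection{Truncated free modules}

Let $B$ be a connected graded algebra, finite dimensional in each degree, and let $0\le n\le\infty$.

\begin{definition}
A $B$-module is $n$-free if it is isomorphic to $(B\otimes W)/(B\otimes W)_{>n}$ for a graded vector space $W$ concentrated in degrees from $0$ to $n$.
\end{definition}

\begin{lemma}\label{lem:algebra}
\hspace{0cm}
\begin{enumerate}
\item A direct summand of an $n$-free module is $n$-free.
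\item Two $n$-free modules with the same finite dimension in each degree are isomorphic.
\item If $n<\infty$, every finite subset of an $n$-free module lies in a finite dimensional direct summand.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-free modules are projective among modules concentrated in degrees from $0$ to $n$. Let $P$ be such a projective and put $W=P/B^+P$. A lift of $W$ gives a surjection from the $n$-free module on $W$ onto $P$. It splits, so its kernel $K$ satisfies $K=B^+K$ and vanishes. This proves (1). For (2), the Hilbert series of the module is the product of those of $B$ and $W$ up to degree $n$, and so determines that of $W$. For (3), a homogeneous basis of $W$ splits the module into finite dimensional summands.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $Y$ be simply connected of finite type and let $B=H_\bullet(\Omega Y)$.
\begin{enumerate}
\item Every $n$-free $B$-module is $H(M)$ for some local system $M$ on $Y$.
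\item If $H(M)$ is $n$-free and $H(N)$ vanishes above degree $n$, then every morphism of $B$-modules $H(M)\to H(N)$ is induced by a morphism $M\to N$.
\item If $H(M)$ is $\infty$-free, the inclusion of the fiber induces an isomorphism $H(M)/B^+H(M)\cong H_\bullet(Y;M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dg algebra $R=C_\bullet(\Omega Y)$ is connective, so its modules have truncations $\tau_{\le n}$. For (1) take $M=\tau_{\le n}(R\otimes W)$. In (2), cycles representing generators of $H(M)$ give an equivalence $\tau_{\le n}(R\otimes W)\simeq M$. Since $N$ is $n$-truncated, homotopy classes of morphisms $M\to N$ correspond to those of morphisms $R\otimes W\to N$, hence to linear maps $W\to H(N)$. In (3) we have $M\simeq R\otimes W$, and $H_\bullet(Y;M)$ is the homology of $\C\otimes^L_RM\simeq W$.
\end{proof}

\begin{remark}\label{rem:MM}
For simply connected $Y$, the algebra $H_\bullet(\Omega Y)$ is the enveloping algebra of $\pi_\bullet(\Omega Y)\otimes\C$, by Milnor--Moore \cite{MM}. Consequently a map $Z\to Y$ of simply connected spaces is injective on rational homotopy groups if and only if $H_\bullet(\Omega Z)\to H_\bullet(\Omega Y)$ is injective. In that case $H_\bullet(\Omega Y)$ is a free $H_\bullet(\Omega Z)$-module, by the Poincar\'e--Birkhoff--Witt theorem.
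\end{remark}

\section{Virtually free fundamental groups}\label{s:free}

\subsection{Splittings and folding}

\begin{definition}
A splitting of $X$ consists of simply connected pointed complexes $Y,Z_1,\dots,Z_r$ of finite type, pointed maps $i_j^+,i_j^-:Z_j\to Y$, and a homotopy equivalence
\[X\simeq Y\cup\coprod_{j=1}^r Z_j\times[0,1],\]
where $Z_j\times\{0\}$ is glued by $i^+_j$ and $Z_j\times\{1\}$ by $i_j^-$. The splitting is injective if all the maps $i^\pm_j$ are injective on rational homotopy groups.
\end{definition}

Given a splitting, a local system on $X$ amounts to a local system $M$ on $Y$ together with equivalences $(i^+_j)^*M\to(i^-_j)^*M$. The group $\pi_1(X)$ is free on the loops $t_j=\{*\}\times[0,1]$. We orient them so that $t_j$ acts on the fiber by the $j$-th equivalence.

\begin{proposition}\label{prop:fold}
Every connected finite complex with free fundamental group has an injective splitting.
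\end{proposition}

\begin{proof}
Lemma \ref{lem:splitting} provides a splitting with finite pieces. Suppose that $i_j^+$ is not rationally injective on $\pi_k$; the case of $i^-_j$ is symmetric. Choose $\zeta\in\pi_k(Z_j)$ of infinite order with $i_j^+\zeta=0$, and set
\[Z_j'=Z_j\cup_\zeta D^{k+1},\qquad Y'=Y\cup_{i_j^-\zeta}D^{k+1}.\]
Extend $i_j^-$ by the identity of the new cell, and extend $i^+_j$ by a null-homotopy of $i_j^+\zeta$ inside $Y$. The new total space arises from the old one by attaching $D^{k+1}\times[0,1]$ along $D^{k+1}\times\{0\}\cup S^k\times[0,1]$. It therefore has the same homotopy type.

This move lowers the rank of $\pi_k(Z_j)$ by one. It changes neither the other $Z_l$ nor any homotopy group of the pieces in degrees below $k$. Hence finitely many moves make all the maps rationally injective on $\pi_k$. Do this for $k=2,3,\dots$ in turn and take the union. Moves in higher degrees do not affect $\pi_k$, and only finitely many cells of each dimension are added.
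\end{proof}

\subsection{The Pontryagin algebra of an injective splitting}

Fix an injective splitting of $X$ and write
\[B=H_\bullet(\Omega Y),\qquad C_j=H_\bullet(\Omega Z_j),\qquad G=\pi_1(X).\]
The algebras $B$ and $C_j$ are finite dimensional in each degree. By Remark \ref{rem:MM}, $B$ is free over $C_j$ through either of $i^\pm_j$. So an $n$-free $B$-module is $n$-free over $C_j$ in two ways. We call a linear automorphism $\theta_j$ of a $B$-module a \emph{$j$-th gluing} if it has degree zero and
\[\theta_j\big(i^+_j(c)\,v\big)=i^-_j(c)\,\theta_j(v)\qquad\text{for all }c\in C_j .\]
For example, left multiplication by $t_j$ is a $j$-th gluing of $H_\bullet(\Omega X)$.

\begin{proposition}\label{prop:structure}
\hspace{0cm}
\begin{enumerate}
\item Let $V$ be an $n$-free $B$-module with gluings $\theta_1,\dots,\theta_r$. There is a local system $M$ on $X$ with $H(M)=V$ as a $B$-module, on which $t_j$ acts by $\theta_j$.
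\item $H_\bullet(\Omega X)$ is a free $B$-module.
\item $H_\bullet(\Omega X)$ is generated as an algebra by $B$ and the $t_j^{\pm1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Realize $V$ by a local system $M$ on $Y$. By Lemma \ref{lem:realize}(2) for $Z_j$, the map $\theta_j$ is induced by a morphism $(i_j^+)^*M\to(i_j^-)^*M$. This is an equivalence because $\theta_j$ is bijective.

(2) The two free $C_j$-module structures on $B$ are isomorphic by Lemma \ref{lem:algebra}(2). So (1) applies to $V=B$ with $n=\infty$. The action of $B$ on itself thus factors through $H_\bullet(\Omega X)$, and $B\to H_\bullet(\Omega X)$ is injective. Its image lies in the homology $A=H_\bullet(\Omega\widetilde X)$ of the identity component, where $\widetilde X$ is the universal cover. By Remark \ref{rem:MM}, $A$ is free over $B$. Hence so is $H_\bullet(\Omega X)=\bigoplus_{g\in G}Ag$.

(3) The space $\widetilde X$ is a tree of spaces, with a copy $Y_g$ of $Y$ for each $g\in G$ and a copy $Z_\epsilon$ of some $Z_j$ for each edge $\epsilon$. All these spaces are simply connected, so base points can be ignored. Their loop homologies are subalgebras $B_g$ and $C_\epsilon$ of $A$, over each of which $A$ is free. The $B_g$ are the $G$-conjugates of $B$.

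Let $\mathcal R$ be the local system on $\widetilde X$ given by the free module $C_\bullet(\Omega\widetilde X)$. Then $H_k(\widetilde X;\mathcal R)=0$ for $k>0$. By Lemma \ref{lem:realize}(3) and the Mayer--Vietoris sequence, the map
\[\bigoplus_\epsilon A/C_\epsilon^+A\longrightarrow\bigoplus_{g\in G} A/B_g^+A\]
is onto in positive degrees. On the summand of an edge it is the difference of the projections to the summands of the two endpoints. Its image is therefore killed by the surjection
\[\bigoplus_g A/B_g^+A\longrightarrow A\Big/\sum_gB_g^+A.\]
It follows that $A^+=\sum_gB^+_gA$. By induction on the degree, the $B_g$ generate $A$. Together with $G$ they generate $H_\bullet(\Omega X)$.
\end{proof}

\subsection{Closing up a piece of the regular representation}

\begin{theorem}\label{thm:free}
Let $X$ be a connected finite complex with virtually free fundamental group. For every finite dimensional subspace $S\subset H_\bullet(\Omega X)$ there are a local system $M$ of finite rank and a vector $v\in H_0(M)$ such that $s\mapsto s\cdot v$ is injective on $S$. In particular, every non-zero class is visible.
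\end{theorem}

\begin{proof}
Assume first that $\pi_1(X)$ is free, and choose an injective splitting. Choose $n<\infty$ such that $S$ lies in degrees $\le n$, and put
\[H=H_\bullet(\Omega X)/H_{>n}(\Omega X).\]
By Proposition \ref{prop:structure}(2), $H$ is $n$-free over $B$, hence over $C_j$ in both ways. By part (3), $S$ lies in the span of finitely many words whose letters are homogeneous elements of $B$ or are among the $t_j^{\pm1}$. Let $\Sigma\subset H$ be the finite set of values of all final segments of these words, including $1$ and the words themselves.

For each $j$, regard $H$ as a $C_j$-module through $i_j^+$ and choose a finite dimensional direct summand $Q_j\supset\Sigma$. Then $t_jQ_j$ is a direct summand of $H$ for the structure given by $i^-_j$. Next choose a finite dimensional direct summand $V$ of the $B$-module $H$ that contains $\Sigma$ and all the spaces $Q_j$ and $t_jQ_j$. Restricting the projections to $V$ gives decompositions of $C_j$-modules
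\[V=Q_j\oplus Q_j'\quad\text{through }i_j^+,\qquad V=t_jQ_j\oplus Q_j''\quad\text{through }i_j^-.\]
The modules $Q'_j$ and $Q''_j$ are $n$-free and have the same dimension in each degree. By Lemma \ref{lem:algebra} they are isomorphic. Hence $t_j:Q_j\to t_jQ_j$ extends to a $j$-th gluing $\theta_j$ of $V$. Proposition \ref{prop:structure}(1) now gives $M\in\Loc(X;\C)$ with $H(M)=V$.

Let $v=1\in V$. We claim that $w\cdot v=w$ for each final segment $w$, where the dot denotes the action on $H(M)$. We use induction on the length of $w$.
\begin{itemize}
\item If $w=bw'$ with $b\in B$, the claim holds because $V$ is a $B$-submodule of $H$.
\item If $w=t_jw'$, then $w'\in Q_j$, so $\theta_j(w')=w$.
\item If $w=t_j^{-1}w'$, then $w\in Q_j$, so $\theta_j(w)=w'$ and $\theta_j^{-1}(w')=w$.
\end{itemize}
Thus $s\cdot v$ is the image of $s$ in $H$ for every $s\in S$, which settles the free case.

In general, let $X'\to X$ be a connected finite cover with free fundamental group. Coset representatives $g_k$ give a decomposition $H_\bullet(\Omega X)=\bigoplus_kg_kH_\bullet(\Omega X')$. Choose a finite dimensional $S'\subset H_\bullet(\Omega X')$ with $S\subset\bigoplus_kg_kS'$, and choose $M'$ and $v'$ for $S'$. The induced local system on $X$ has fiber homology $\bigoplus_kg_k\otimes H(M')$, and $v=1\otimes v'$ has the required property.
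\end{proof}

If $v\in E|_*$ and $\lambda\in(E|_*)^*$ are closed, then $\langle\lambda,\hol_*(E)v\rangle$ is a closed form on the loop space. The following density statement takes the place of the surjectivity in Chen's theorem.

\begin{corollary}
Let $X$ be a compact connected manifold with virtually free fundamental group. Given $\xi\in H^n(\Omega X)$ and smooth $n$-cycles $\nu_1,\dots,\nu_m$ in $\Omega X$, there are $E\in\FlatZ(X)$ and closed $v,\lambda$ such that
\[\xi(\nu_k)=\int_{\nu_k}\langle\lambda,\hol_*(E)v\rangle\qquad\text{for }k=1,\dots,m.\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:free} to the span $S$ of the classes $[\nu_k]$, and realize $M$ by Theorem \ref{thm:AS}. Since $s\mapsto s\cdot v$ is injective, the functional $\xi|_S$ extends to $H(M)$.
\end{proof}

\begin{corollary}
If $X$ is a connected finite complex with virtually free fundamental group, then $\pi_n(X)\otimes\C\to\pi_n(X^\sch)$ is injective for all $n\ge2$.
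\end{corollary}

\begin{proof}
For a finite dimensional complex $V$, the stack $B\Aut(V)$ is a schematic homotopy type by Remarks \ref{rem:cells} and \ref{rem:sch}. So the action of $\pi_n(X)\otimes\C$ in any local system of finite rank factors through $\pi_n(X^\sch)$.
\end{proof}

\section{Invisible homotopy classes}\label{s:invisible}

\subsection{Three families of lines}

The example is modeled on three families of parallel lines in the plane. Two lines from different families always meet, and all such pairs from two given families are translates of each other. Three lines, one from each family, meet only in exceptional position. We build a Whitehead product that is non-zero only in the exceptional position. Finite dimensional representations cannot see an isolated exception.

\begin{proposition}\label{prop:lines}
Let $G$ be finitely presented. Suppose that a finitely generated subgroup $\Gamma\subset G$ has a surjection $(\phi_1,\phi_2):\Gamma\to\Z^2$ such that the kernels of $\phi_1$, $\phi_2$ and $\phi_3=\phi_1+\phi_2$ are finitely generated. Then there are a finite $6$-complex $X$ with $\pi_1(X)=G$ and a class $\tau\in\pi_9(X)$ of infinite order which is not visible.
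\end{proposition}

\begin{proof}
\emph{The complex.} Let $X_0$ be the wedge of a finite presentation complex of $G$ with six $3$-spheres, whose classes we call $a_1,a_2,a_3,e_0,e_1,e_2$. Put $e_3=e_1+e_2$ and $\phi_0=0$. We obtain $X$ by attaching cells of dimensions $4$ and $6$ to $X_0$ that impose the relations
\begin{align}
\gamma e_i&=e_i+\phi_i(\gamma)e_0 &&(i=0,1,2;\ \gamma\in\Gamma),\label{R1}\\
\gamma a_i&=a_i &&(i=1,2,3;\ \gamma\in\ker\phi_i),\label{R2}\\
[a_i,a_j]&=0&&(1\le i<j\le3),\label{R3}\\
[a_i,e_i]&=0&&(i=1,2,3).\label{R4}
\end{align}
It suffices to impose \eqref{R1} and \eqref{R2} for $\gamma$ in finite generating sets, so $X$ is finite. Note that \eqref{R1} then holds for $i=3$ as well. Define
\[\tau=[a_1,[a_2,[a_3,e_0]]]\in\pi_9(X).\]

\emph{The class $\tau$ is not visible.} We compute in $H_\bullet(\Omega X)$, where the $a_i$ and $e_i$ have degree $2$. By \eqref{R2}, the element $a_i(m)=\gamma a_i$ depends only on $m=\phi_i(\gamma)$. For $i\ne j$ the map $(\phi_i,\phi_j)$ is onto $\Z^2$. Translating \eqref{R3} and \eqref{R4} therefore gives
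\[[a_i(m),a_j(m')]=0\quad(i\ne j),\qquad [a_i(m),e_i+me_0]=0\]
for all integers $m,m'$. The three factors of the operator
\[D_m=\ad\,a_1(0)\circ\ad\,a_2(0)\circ\ad\,a_3(m)\]
commute. So $D_m$ kills $e_1$, $e_2$ and $e_1+e_2+me_0$, and we conclude that
\begin{equation}\label{eq:vanish}
D_me_0=0\qquad\text{for }m\neq0.
\end{equation}

Let $M$ have finite rank, and choose $\gamma\in\Gamma$ with $\phi_3(\gamma)=1$. Conjugation by $\gamma$ is an invertible operator on the finite dimensional space $\End(H(M))$. By the Cayley--Hamilton theorem, the identity is a linear combination of its positive powers. Hence the operator $a_3(0)$ on $H(M)$ is a linear combination of the operators $a_3(m)$ with $m\ge1$. It follows from \eqref{eq:vanish} that $\tau=\pm D_0e_0$ acts by zero.

\emph{The class $\tau$ has infinite order.} We construct a local system of infinite rank on which it acts non-trivially. Let $W$ be the vector space with basis $e_0,e_1,e_2$ in degree $2$, with the action \eqref{R1}. Let $P$ be the polynomial ring on variables $x_i(m)$ of degree $2$, for $i=1,2,3$ and $m\in\Z$, with $\gamma x_i(m)=x_i(m+\phi_i(\gamma))$. The elements $x_i(m)\otimes(e_i+me_0)$ of $P\otimes W$ are permuted by $\Gamma$. Let $N$ be the quotient by the $P$-submodule which they generate, and put
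\[V_0=\C v\oplus N,\]
with $v$ a $\Gamma$-invariant vector of degree zero. Define operators of degree $2$ on $V_0$ by
\[e_i\cdot v=1\otimes e_i,\qquad e_i|_N=0,\qquad a_i\cdot v=0,\qquad a_i|_N=x_i(0).\]
They satisfy \eqref{R1}--\eqref{R3} by construction. The commutator $[a_i,e_i]$ vanishes on $N$ and sends $v$ to $x_i(0)\otimes e_i=0$, so \eqref{R4} holds too. Moreover
\[(D_0e_0)\cdot v=x_1(0)x_2(0)x_3(0)\otimes e_0.\]
This is non-zero, because $N$ is graded by the monomials of $P$, and the component of this monomial is $W/\langle e_1,e_2,e_3\rangle=\C e_0$.

Let $V$ be the representation of $G$ induced from $V_0$. Extend the operators by zero on the summands of the other cosets. Since $\Gamma$ preserves the sum of those summands, the relations remain valid. These data define a local system on $X_0$, which extends to $X$ by Remark \ref{rem:cells}. On it $\tau$ acts non-trivially.
\end{proof}

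\begin{remark}
The class $\tau$ also vanishes in $\pi_9(X^\sch)$. Indeed, $x\mapsto[a_1,[a_2,[x,e_0]]]$ is a homomorphism of group schemes $\pi_3(X^\sch)\to\pi_9(X^\sch)$, hence a continuous linear map. By Remark \ref{rem:sch} and the Cayley--Hamilton argument, $a_3(0)$ lies in the closed span of the $a_3(m)$ with $m\geq1$. Now use \eqref{eq:vanish}.
\end{remark}

\subsection{Groups with invisible classes}

\begin{theorem}\label{thm:invisible}
Let $G$ be a finitely presented group that contains $\Z^2$ or the fundamental group of a closed hyperbolic $3$-manifold. There are a finite $6$-complex $X$ with $\pi_1(X)=G$ and a class $\tau\in\pi_9(X)$ of infinite order which is not visible. The same is true with $X$ a closed manifold of any dimension $\ge 12$.
\end{theorem}

\begin{proof}
The group $\Gamma=\Z^2$ satisfies the hypothesis of Proposition \ref{prop:lines}.

By Agol \cite{Agol}, a closed hyperbolic $3$-manifold has a finite orientable cover that fibers over the circle and has $b_1\ge2$. Let $\Gamma$ be its group. By Thurston \cite{Thurston}, there is a non-empty open convex cone in $H^1(\Gamma;\mathbb R)$ all of whose integral classes are fibered, and so have finitely generated kernel. Choose a primitive class $\phi_1$ in this cone and a class $\psi$ such that $\phi_1,\psi$ are part of a basis of $H^1(\Gamma;\Z)$. For large $k$ the class $\phi_2=\psi+k\phi_1$ lies in the cone, and so does $\phi_1+\phi_2$. Hence Proposition \ref{prop:lines} applies again.

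Finally let $d\geq12$. Replace $X$ by a homotopy equivalent simplicial $6$-complex, embed it in $\mathbb R^{d+1}$, and let $X'$ be the boundary of a smooth regular neighborhood. By general position, $X'\to X$ is an isomorphism on $\pi_k$ for $k\le5$. So the classes $a_i,e_i$ lift to $X'$ and satisfy \eqref{R1}--\eqref{R4} there. The proof of invisibility used only these relations. The lifted Whitehead product has infinite order because it maps to $\tau$.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $G$ be the fundamental group of a closed $3$-manifold, a polycyclic group, or a finitely generated right-angled Artin group. The following are equivalent:
\begin{enumerate}
\item For every closed manifold $X$ with $\pi_1(X)=G$, all non-zero classes in $H_\bullet(\Omega X)$ are visible.
\item $G$ is virtually free.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:free} shows that (2) implies (1). A polycyclic or right-angled Artin group that is not virtually free contains $\Z^2$. If the group of a closed $3$-manifold is not virtually free, then an orientable finite cover has an aspherical prime summand. By geometrization, that summand is hyperbolic or its group contains $\Z^2$. In each case Theorem \ref{thm:invisible} applies.
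\end{proof}

\section{Dependence on the profinite homotopy type}\label{s:profinite}

\subsection{Local systems on profinite spaces}

A space is $\pi$-finite if it has finitely many components and finitely many non-zero homotopy groups, all finite. A profinite space is a pro-object of $\pi$-finite spaces. The completion $\widehat X$ is characterized by $\Map(\widehat X,Z)\simeq\Map(X,Z)$ for $\pi$-finite $Z$. For a connected profinite space $Z=\{Z_i\}$ we set
\[\Loc(Z;\Fbar_p)=\varinjlim_{i,\,q}\Loc(Z_i;\F_q),\]
where $\F_q$ runs through the finite subfields of $\Fbar_p$.

\begin{lemma}\label{lem:modp}
If $X$ is a connected finite complex, the pull back $\Loc(\widehat X;\Fbar_p)\to\Loc(X;\Fbar_p)$ is an equivalence.
\end{lemma}

\begin{proof}
Write $\widehat X=\{Z_i\}$ with $Z_i$ connected. For each $m$ we have
\[\Map(\Delta^m,\Loc(X;\F_q))=\Map\big(X,\Map(\Delta^m,\Perf(\F_q))\big),\]
and likewise for $Z_i$. Every component of the space $\Map(\Delta^m,\Perf(\F_q))$ is $\pi$-finite. Hence $\varinjlim_i\Loc(Z_i;\F_q)\simeq\Loc(X;\F_q)$. Now pass to the colimit over $q$. This is allowed because $\Perf$ preserves filtered colimits of rings, and $\mathrm{Fun}(X,-)$ preserves filtered colimits for finite $X$.
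\end{proof}

Call a family $(M_p)$ of local systems \emph{bounded} if the homologies of the fibers lie in a common finite range of degrees and have bounded total dimension. Write $\prod^b$ for the full subcategory of bounded families in a product. It is closed under shifts, cones and tensor products.

\begin{definition}
Fix a non-principal ultrafilter $\mathcal U$ on the set of primes. For a connected profinite space $Z$, let
\[\mathcal L(Z)=\varinjlim_{I\in\mathcal U}\ {\prod_{p\in I}}^{b}\,\Loc(Z;\Fbar_p).\]
\end{definition}

This is a contravariant functor with values in symmetric monoidal stable $\infty$-categories.

\subsection{The comparison}

\begin{theorem}\label{thm:profinite}
Let $X$ and $Y$ be connected finite complexes. An equivalence of profinite completions $\widehat X\simeq\widehat Y$ gives rise to a $\C$-linear symmetric monoidal equivalence $\Loc(X;\C)\simeq\Loc(Y;\C)$ that is compatible with the fiber functors. If $X$ and $Y$ are compact manifolds, then $\FlatZ(X)$ and $\FlatZ(Y)$ are quasi-equivalent.
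\end{theorem}

\begin{proof}
Put $R_I=\prod_{p\in I}\Fbar_p$. The colimit of the $R_I$ over $I\in\mathcal U$ is an algebraically closed field of characteristic zero with the cardinality of the continuum. We fix an identification of it with $\C$.

Consider the symmetric monoidal functor $\Perf(R_I)\to\prod_{p\in I}^b\Perf(\Fbar_p)$. It is an equivalence on the endomorphisms of the unit. The unit generates $\Perf(R_I)$, so the functor is fully faithful. Given a bounded family, partition $I$ into finitely many sets on which all Betti numbers are constant. The corresponding idempotents of $R_I$ give a finitely generated graded projective module that maps to the family. So the functor is an equivalence.

Apply $\mathrm{Fun}(X,-)$, which preserves products and filtered colimits, and use Lemma \ref{lem:modp}. We obtain symmetric monoidal equivalences
\[\Loc(X;\C)\simeq\varinjlim_{I\in\mathcal U}\Loc(X;R_I)\simeq\varinjlim_{I\in\mathcal U}\ {\prod_{p\in I}}^{b}\,\Loc(X;\Fbar_p)\simeq\mathcal L(\widehat X),\]
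which are natural in $X$. Naturality for $X\to *$ and $*\to X$ identifies the $\C$-linear structure and the fiber functor with the functors induced by $\widehat X\to *$ and $*\to\widehat X$. Any two points of a connected profinite space are homotopic, so the given equivalence may be taken to be pointed. This proves the first claim, and the second follows from Theorem \ref{thm:AS}.
\end{proof}

\begin{remark}
The construction depends on $\mathcal U$ and on the identification of fields. Once these are fixed, it is functorial in the profinite space. We do not claim that it is continuous in families of connections.
\end{remark}

\begin{corollary}\label{cor:order}
Let $X$ be a connected finite complex and $n\ge2$. A visible class in $\pi_n(X)$ has infinite order in $\pi_n(\widehat X)$. In particular, if $\pi_1(X)$ is virtually free, the kernel of $\pi_n(X)\to\pi_n(\widehat X)$ is a torsion group.
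\end{corollary}

\begin{proof}
Let $\alpha$ act non-trivially on $H(M)$, and represent $M$ by a bounded family $(M_p)$. Then $H(M)$ is the ultraproduct of the $H(M_p)$, so $\alpha$ acts non-trivially on $H(M_p)$ for infinitely many $p$. Each of these actions is a homomorphism from $\pi_n(\widehat X)$ to an $\F_p$-vector space. Hence the image of $\alpha$ has infinite order. The last statement follows from Theorem \ref{thm:free}.
\end{proof}

\begin{remark}
The converse of the first statement fails. Take $G=\Gamma=\Z^2$ in Proposition \ref{prop:lines}. Repeat the construction of $V_0$ over $\F_p$, with indices $m\in\Z/p$, and divide by the part of degree $>8$. This gives, for every prime $p$, a local system of finite rank over $\F_p$ on which $\tau$ acts non-trivially. So $\tau$ has infinite order in $\pi_9(\widehat X)$, although no flat $\Z$-graded connection detects it. The ranks of these local systems grow with $p$, so they do not form a bounded family.
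\end{remark}

\appendix
\section*{Appendix}

\section{Splitting a complex with free fundamental group}\label{appendix}

\begin{lemma}\label{lem:splitting}
A connected finite complex $X$ whose fundamental group $G$ is free has a splitting in which $Y$ and the $Z_j$ are finite.
\end{lemma}

\begin{proof}
Two finite connected $2$-complexes with isomorphic fundamental groups become homotopy equivalent after wedging with finitely many $2$-spheres \cite{Whitehead}. Wedging $X$ with $3$-discs adds such spheres to its $2$-skeleton and does not change its homotopy type. We may therefore assume that the $2$-skeleton of $X$ is a wedge of circles $t_1,\dots,t_r$ and $2$-spheres. The $1$-skeleton of $\widetilde X$ is then the Cayley tree $T$ of $G$.

We assign to each open cell $c$ of $\widetilde X$ a non-empty finite subtree $\sigma(c)\subset T$, in a $G$-equivariant way. For a cell of $T$ take its closure, and for a $2$-cell take the vertex at which it is attached. For higher cells proceed by induction on the dimension, one orbit at a time. Choose $\sigma(c)$ to contain $\sigma(c')$ for each of the finitely many cells $c'$ that meet the image of the attaching map of $c$.

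For a non-empty finite subtree $U\subset T$, let $\widetilde X_U$ be the union of the cells $c$ with $\sigma(c)\subset U$. This is a subcomplex. It is finite because $G$ acts freely on $T$ and there are finitely many orbits of cells. It is simply connected because its $2$-skeleton is $U$ with spheres attached at the vertices.

Choose an integer $\rho\ge1$ that bounds the diameters of all $\sigma(c)$, and let $U$ be the ball of radius $\rho$ around $1\in G$. A vertex $g$ satisfies $\sigma(c)\subset gU$ if and only if it lies within distance $\rho$ of every vertex of $\sigma(c)$. These vertices $g$ therefore span a non-empty finite subtree $T_c$. If $c'$ meets the closure of $c$, then $T_c\subset T_{c'}$. Hence
\[\mathcal X=\bigcup_cT_c\times c\ \subset\ T\times\widetilde X\]
is a $G$-invariant subcomplex. It is built by attaching $T_c\times D^k$ along $T_c\times S^{k-1}$ for each $k$-cell $c$ of $\widetilde X$. Since the $T_c$ are contractible, induction over the skeleta shows that $\mathcal X\to\widetilde X$ is a homotopy equivalence. Both actions of $G$ are free, so $\mathcal X/G\to X$ is a homotopy equivalence as well.

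The projection $\mathcal X\to T$ has fiber $\widetilde X_{gU}$ over the vertex $g$, and fiber $\widetilde X_{gU\cap gt_jU}$ over the interior of the edge from $g$ to $gt_j$. Thus $\mathcal X/G$ is obtained from $Y=\widetilde X_U$ by attaching cylinders on the complexes $Z_j=\widetilde X_{U\cap t_jU}$. After a homotopy the gluing maps are pointed, and we have the required splitting.
\end{proof}

\end{document}
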